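\documentclass[a4paper,reqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\CH}{C_{\mathrm H}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the Keller type bounds for Schr\"odinger operators with the critical inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mizutani's eigenvalue bounds for $-\Delta-\frac{(n-2)^2}{4|x|^2}+V$ on $\R^n$, $n\ge3$, where $V$ is complex-valued and lies in a weak Lebesgue space. On spherical harmonics of degree $\ell$, the inverse-square potential shifts the order of a Bessel function by $O(1/\ell)$. This gain compensates for the loss in Sobolev's inequality on the sphere, so the resolvent can be compared directly with the free one. No weighted resolvent estimate is needed. For radial $V\in L^{n/2+\gamma,\infty}$, the proof also extends the Keller type inequality to all $0<\gamma<n/2$.
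\end{abstract}

\section{Introduction and Main results}

Let $n\ge3$, and let $\CH=(n-2)^2/4$ be the best constant in Hardy's inequality. We consider eigenvalues $E\in\C\setminus[0,\infty)$ of
$$
-\Delta-\CH|x|^{-2}+V,\qquad V:\R^n\to\C,
$$
and bounds for them modelled on Keller's inequality \cite{Kel},
\begin{equation}\label{Keller}
|E|^\gamma\le C_{\gamma,n}\int|V(x)|^{n/2+\gamma}dx .
\end{equation}
Without the inverse-square term, the following is known for complex $V$.
\begin{itemize}
\item[(i)] Frank \cite{Fra1} derived \eqref{Keller} for $0<\gamma\le1/2$ from the uniform Sobolev inequality of Kenig-Ruiz-Sogge \cite{KRS}.
\item[(ii)] For radial $V$, Frank-Simon \cite{FrSi} reached $0<\gamma<n/2$ by means of a resolvent estimate in mixed radial-angular norms.
\item[(iii)] For $\gamma>1/2$, \eqref{Keller} is false in general \cite{BoCu}, but a version involving $\dist(E,[0,\infty))$ is true \cite{Fra2}.
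\end{itemize}

Mizutani \cite{Miz} obtained counterparts of these bounds, with weak Lebesgue norms, in the presence of $-\CH|x|^{-2}$. His proof splits the resolvent into two parts. For the non-radial part, a weighted $L^2$ estimate is derived from five multiplier identities and refined Hardy inequalities. An iterated resolvent identity then combines it with the free estimates of \cite{KRS,Gut} and of \cite{FrSi}. The radial part is reduced to the two-dimensional case of \cite{FrSi}. The multiplier method was developed further, for subcritical potentials, in \cite{MZZ}. Later, Miao-Su-Zheng \cite{MSZ} recovered the uniform Sobolev inequality in Lebesgue spaces, critical case included, from the $L^p$-boundedness of wave operators. That result in turn rests on an analysis of hypergeometric kernels, a multiplier theorem for spherical harmonics and Calder\'on-Zygmund theory.

The proof given here treats all angular momenta at once and comes down to one estimate for the Bessel function $J_\nu$ and its derivative in $\nu$, which we prove from van der Corput's lemma. The only resolvent estimate we quote is the free one of \cite{KRS,Gut}, on which both earlier approaches also depend. In particular, the mixed norm estimate of \cite{FrSi} is not used; it is reproved along the way.

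\subsection{Main results}

Let $H_0=-\Delta-\CH|x|^{-2}$ be the non-negative self-adjoint operator whose form $\mathcal E$ is the closure of
$$
\int\big(|\nabla u|^2-\CH|x|^{-2}|u|^2\big)dx,\qquad u\in C_0^\infty(\R^n).
$$
We assume that $D(\mathcal E)\subset D(|V|^{1/2})$ and that $|V|^{1/2}(H_0+1)^{-1/2}$ is compact. The form sum $H_0+V$ is then $m$-sectorial with form domain $D(\mathcal E)$, and its discrete spectrum $\sigma_{\mathrm d}(H_0+V)$ consists of its eigenvalues outside $[0,\infty)$ (see \cite[Appendix B]{Fra2}).

We write $d(z)=\dist(z,[0,\infty))$, $a_+=\max(a,0)$ and $\br{\nu}=(1+\nu^2)^{1/2}$. The symbol $L^{p,t}$ stands for a Lorentz space on $\R^n$, and
$$
\norm{f}_{L^{p,t}_rL^a_\omega}=\big\|\,\norm{f(r\,\cdot)}_{L^a(\Sph)}\big\|_{L^{p,t}(\R_+,r^{n-1}dr)},
$$
where the index $t$ is dropped if $t=p$.

\begin{theorem}\label{main}
Let $n\ge3$, $\gamma>0$ and let $V$ be as above. Every $E\in\sigma_{\mathrm d}(H_0+V)$ obeys
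\begin{equation}\label{main1}
|E|^{\min(\gamma,1/2)}d(E)^{(\gamma-1/2)_+}\le C_{\gamma,n}\norm{V}_{L^{n/2+\gamma,\infty}}^{n/2+\gamma}
\end{equation}
and, for each $\kappa<n/2$,
\begin{equation}\label{main2}
|E|^{\min(\gamma,\kappa)}d(E)^{(\gamma-\kappa)_+}\le C_{\gamma,n,\kappa}\norm{V}_{L^{n/2+\gamma,\infty}_rL^\infty_\omega}^{n/2+\gamma}.
\end{equation}
The constants depend neither on $E$ nor on $V$.
\end{theorem}

\begin{remark}$ $
\begin{itemize}
\item[(1)] The choice $\kappa=n/(n-1)$ for $n\ge4$ and $\kappa=3/2-\ep$ for $n=3$ gives exactly \cite[Theorem 1.1]{Miz}. For $n\ge4$, \eqref{main2} is stronger and matches the range in (ii). The companion theorem of \cite{Miz} on general subcritical potentials is not treated here.
\item[(2)] Several ingredients are borrowed. The passage from resolvent bounds to eigenvalue bounds is that of \cite{Fra1,Fra2}, in the Lorentz space form of \cite{Miz}. Hankel transforms are a standard tool for the inverse-square potential \cite{BPST}. Uniform bounds for $J_\nu$ through Schl\"afli's formula and van der Corput's lemma are classical (see, e.g., \cite{Guo}), and so is the use of H\"older continuity to bound a Cauchy integral, due to Plemelj and Privalov. Resolvent bounds for radial potentials were deduced from the free spectral measure, by a different method, in \cite{CuKe}. The summation by Minkowski's inequality follows \cite[Lemma 4.7]{FrSi}. The step that appears to be new is the comparison estimate \eqref{comparison}, obtained by differentiating in the order $\nu$.
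\end{itemize}
\end{remark}

Section \ref{sec_prelim} contains the separation of variables, an oscillatory integral bound and the free estimate. The resolvent estimates are proved in Section \ref{sec_Sobolev}, and Theorem \ref{main} in Section \ref{sec_proof}. Appendix \ref{app} lists the facts on Lorentz spaces that we use.

\section{Preliminaries}\label{sec_prelim}

By scaling, we shall only need spectral parameters in $\Gamma=\{z\in\C\ |\ |z|=1,\ z\ne1\}$. We set $p'=p/(p-1)$ and define $p_\gamma\in(1,2)$ by
$$
\frac1{p_\gamma}=\frac12+\frac1{n+2\gamma}.
$$
Inner products are linear in the first entry. For functions on $\R_+=(0,\infty)$, $\norm{\cdot}_p$ is the norm of $L^p(\R_+,r^{n-1}dr)$.

\subsection{Separation of variables}

For $\nu\ge0$, let $L_\nu$ be the Friedrichs extension in $L^2(\R_+,r^{n-1}dr)$ of
$$
-\partial_r^2-\frac{n-1}r\partial_r+\frac{\nu^2-\CH}{r^2}\quad\text{on }C_0^\infty(\R_+).
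$$
Conjugation by $r^{(n-1)/2}$ turns $L_\nu$ into the Friedrichs extension of $-\partial_r^2+(\nu^2-\frac14)r^{-2}$, which is diagonalized by the Hankel transform of order $\nu$ (see \cite{EvKa} and \cite[Sections 4 and 5]{BDG}; the case $\nu=0$ is included). With the notation
$$
T_Ff(\lambda)=\int_0^\infty F(\lambda r)f(r)r^{n/2}dr,
$$
this means that, for $f,g\in C_0^\infty(\R_+)$ and $z\notin[0,\infty)$,
\begin{equation}\label{Hankel}
\br{(L_\nu-z)^{-1}f,g}=\int_0^\infty T_{J_\nu}f(\lambda)\,\overline{T_{J_\nu}g(\lambda)}\,\frac{\lambda\,d\lambda}{\lambda^2-z}.
\end{equation}

Let $(Y_j)$ be an orthonormal basis of $L^2(\Sph)$ with $-\Delta_{\Sph}Y_j=\nu_j^2Y_j$, $\nu_j\ge0$, and expand functions on $\R^n$ as $f(r\omega)=\sum_jf_j(r)Y_j(\omega)$. Since $n\ge3$, finite sums with $f_j\in C_0^\infty(\R_+)$ are dense in $H^1(\R^n)$. They are therefore a form core for both $-\Delta$ and $H_0$. Evaluating the two forms on such sums, we find
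\begin{equation}\label{sum}
H_0=\bigoplus_jL_{\nu_j},\qquad-\Delta=\bigoplus_jL_{\mu_j},\qquad\mu_j=(\nu_j^2+\CH)^{1/2}.
\end{equation}
The two sequences of orders are close to each other:
\begin{equation}\label{shift}
0<\mu_j-\nu_j=\frac{\CH}{\mu_j+\nu_j}\le C\br{\nu_j}^{-1}.
\end{equation}
We shall also use Sobolev's embedding $H^s(\Sph)\subset L^{p'}(\Sph)$ in its dual form: for $1<p<2$,
\begin{equation}\label{sphere}
\sum_j\br{\nu_j}^{-2s}|\br{\psi,Y_j}|^2\le C\norm{\psi}_{L^p(\Sph)}^2,\qquad s=(n-1)\Big(\frac1p-\frac12\Big).
\end{equation}

\subsection{An oscillatory integral}

Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Ste} states the following. Let $\phi$ be smooth and real-valued with $|\phi^{(k)}|\ge\Lambda^k$ on an interval $I$, where $\Lambda>0$, and let $\phi'$ be monotone if $k=1$. Then
$$
\Big|\int_Ie^{i\phi}\psi\,dt\Big|\le C_k\Lambda^{-1}\big(\norm{\psi}_{L^\infty(I)}+\norm{\psi'}_{L^1(I)}\big).
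$$

\begin{lemma}\label{osc}
Let $\psi(t)=1$ or $\psi(t)=t$. For all $r>0$ and $\nu\ge0$,
$$
\Big|\int_0^\pi e^{i(r\sin t-\nu t)}\psi(t)\,dt\Big|\le C(1+|r^2-\nu^2|)^{-1/4}.
$$
\end{lemma}

\begin{proof}
The bound is trivial unless $M:=|r^2-\nu^2|^{1/4}\ge1$. The phase $\phi(t)=r\sin t-\nu t$ satisfies
$$
(\phi'')^2-2\phi'\phi'''-(\phi')^2=r^2-\nu^2 .
$$
Hence at each $t$ we have $|\phi^{(k)}(t)|>(M/2)^k$ for some $k\in\{1,2,3\}$, since otherwise $M^4\le(\frac1{16}+\frac18+\frac14)M^4$. Each of the three equations $|\phi^{(k)}|=(M/2)^k$ has at most two roots in $[0,\pi]$. These roots cut $[0,\pi]$ into at most seven intervals, on each of which one fixed $k$ works. As $\phi'$ is monotone on $[0,\pi]$, each interval contributes $O(M^{-1})$ by van der Corput's lemma.
\end{proof}

\subsection{The free resolvent}

By \cite{KRS} and \cite[Theorem 6]{Gut} (see also \cite[Section 1]{KwLe}), $(-\Delta-z)^{-1}$ is bounded from $L^a(\R^n)$ to $L^b(\R^n)$, uniformly in $z\in\Gamma$, if
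$$
\frac2{n+1}\le\frac1a-\frac1b\le\frac2n,\qquad\frac1a>\frac{n+1}{2n},\qquad\frac1b<\frac{n-1}{2n}.
$$
For $0<\gamma\le1/2$ these conditions hold at $(1/a,1/b)=(1/p_\gamma+\ep,1/p_\gamma'+\ep)$ whenever $|\ep|$ is small. Taking $\ep=0$, and also interpolating between $\pm\ep$, we get
\begin{equation}\label{free}
\norm{(-\Delta-z)^{-1}}_{L^{p_\gamma}\to L^{p_\gamma'}}+\norm{(-\Delta-z)^{-1}}_{L^{p_\gamma,2}\to L^{p_\gamma',2}}\le C_{\gamma,n}
\end{equation}
for $0<\gamma\le1/2$ and $z\in\Gamma$.

\section{Uniform Sobolev inequalities}\label{sec_Sobolev}

The main result of this section is the following.

\begin{theorem}\label{Sobolev}
Let $0<\gamma<n/2$ and $p=p_\gamma$. For all $z\in\Gamma$,
\begin{align}
\label{mixed}
\norm{(H_0-z)^{-1}}_{L^p_rL^2_\omega\to L^{p'}_rL^2_\omega}&\le C_{\gamma,n},\\
\label{comparison}
\norm{(H_0-z)^{-1}-(-\Delta-z)^{-1}}_{L^p\to L^{p'}}&\le C_{\gamma,n}.
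\end{align}
\end{theorem}

We first record the consequence needed in Section \ref{sec_proof}.

\begin{corollary}\label{Lorentz}
Consider either $X^{p}=L^{p,2}$ and $\kappa=1/2$, or $X^p=L^{p,2}_rL^2_\omega$ and $0<\kappa<n/2$. For all $\gamma>0$ and $z\in\Gamma$,
$$
\norm{(H_0-z)^{-1}}_{X^{p_\gamma}\to X^{p_\gamma'}}\le C_{\gamma,n,\kappa}\,d(z)^{-\theta},\qquad\theta=\frac{(\gamma-\kappa)_+}{n/2+\gamma}.
$$
\end{corollary}

\begin{proof}
The range of $\gamma$ in Theorem \ref{Sobolev} is open. By real interpolation, \eqref{mixed} and \eqref{comparison} thus remain true with $L^{p,2},L^{p',2}$ in place of $L^p,L^{p'}$. Together with \eqref{free}, this settles the case $\gamma\le\kappa$.

Let $\gamma>\kappa$, so that $1/p_\gamma=(1-\theta)/p_\kappa+\theta/2$. By Theorem \ref{Sobolev} and \eqref{free}, the resolvent is uniformly bounded between the scalar, respectively mixed, Lebesgue spaces with exponents $p_\kappa$ and $p_\kappa'$. Real interpolation with $\norm{(H_0-z)^{-1}}_{L^2\to L^2}\le d(z)^{-1}$ gives the claim.
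\end{proof}

We turn to the proof of Theorem \ref{Sobolev}. For the rest of this section $0<\gamma<n/2$ is fixed, $p=p_\gamma$, $q=p'$, and $s$ is as in \eqref{sphere}. Constants depend only on $n$ and $\gamma$. Put
$$
\alpha=\frac nq-\frac{n-2}2=\frac{2\gamma}{n+2\gamma}\in\Big(0,\frac12\Big),\qquad m=\max\Big(\alpha,\frac1q\Big).
$$
Since $1/q-\alpha=s-1/2$, we have $m-\alpha=(s-1/2)_+$. Since $q>2$ and $\alpha-2/q=(n-2)(1/q-1/2)<0$, we also have $m<\min(1/2,2/q)$. We can therefore fix $\eta\in(0,1)$ so small that
\begin{equation}\label{beta}
\beta:=m+2\eta<\min\Big(\frac{1-\eta}2,\frac2q\Big).
\end{equation}
For a function $F$ on $\R_+$, define
$$
N(F)=\norm{r^\alpha F}_{L^q(\R_+,dr/r)},\qquad
\norm{F}_*=N(F)+\sup_{\substack{1/2\le\lambda\le2\\ \lambda\ne1}}\frac{N(F(\lambda\,\cdot)-F)}{|\lambda-1|^\eta}.
$$
Replacing $F$ by $F(c\,\cdot)$, $c>0$, multiplies both norms by $c^{-\alpha}$. The next lemma shows that $\norm{\cdot}_*$ controls integrals of the form \eqref{Hankel}.

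\begin{lemma}\label{Cauchy}
Let $z\in\Gamma$, $f,g\in C_0^\infty(\R_+)$ and $\norm{F}_*,\norm{G}_*<\infty$. Then
$$
I(F,G):=\int_0^\infty T_Ff(\lambda)\,\overline{T_Gg(\lambda)}\,\frac{\lambda\,d\lambda}{\lambda^2-z}
$$
satisfies $|I(F,G)|\le C\norm{F}_*\norm{G}_*\norm{f}_p\norm{g}_p$.
\end{lemma}

\begin{proof}
Normalize the four norms to be $1$. As $\alpha+n/p=n/2+1$, H\"older's inequality for the measure $dr/r$ gives
\begin{equation}\label{Holder}
|T_Ff(\lambda)|\le N(F(\lambda\,\cdot))=\lambda^{-\alpha}N(F),
\end{equation}
and likewise $|T_Ff(\lambda)-T_Ff(1)|\le N(F(\lambda\,\cdot)-F)$. Hence $\rho=T_Ff\cdot\overline{T_Gg}$ satisfies $|\rho(\lambda)|\le\lambda^{-2\alpha}$ on $\R_+$ and $|\rho(\lambda)-\rho(1)|\le3|\lambda-1|^\eta$ on $[1/2,2]$. Using $|\lambda^2-z|\ge|\lambda^2-1|$, we obtain
$$
|I(F,G)|\le\int_{\R_+\setminus[1/2,2]}\frac{\lambda^{1-2\alpha}d\lambda}{|\lambda^2-1|}
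+3\int_{1/2}^2\frac{|\lambda-1|^\eta\lambda\,d\lambda}{|\lambda^2-1|}
+\frac12\Big|\int_{1/4}^4\frac{dt}{t-z}\Big|.
$$
The first two integrals are finite. The last has real part $\log|4-z|-\log|\frac14-z|$, which is bounded on $\Gamma$, and imaginary part of modulus at most $\pi$.
\end{proof}

\begin{lemma}\label{Bessel}
For all $\nu\ge0$,
$$
\norm{J_\nu}_*+\norm{\partial_\nu J_\nu}_*\le C\br{\nu}^{\alpha-m}=C\br{\nu}^{-(s-1/2)_+}.
$$
\end{lemma}

\begin{proof}
Schl\"afli's formula \cite[\S6.2]{Wat} reads $J_\nu=A_\nu-B_\nu$ on $\R_+$, where
$$
A_\nu(r)=\frac1\pi\int_0^\pi\cos(r\sin t-\nu t)\,dt,\qquad
B_\nu(r)=\frac{\sin\nu\pi}\pi\int_0^\infty e^{-r\sinh t-\nu t}dt .
$$

We have $\norm{e^{-r}}_*<\infty$, because $\alpha>0$ and $|e^{-\lambda r}-e^{-r}|\le|\lambda-1|re^{-r/2}$ for $\lambda\ge1/2$. By scaling, $\norm{e^{-r\sinh t}}_*=C(\sinh t)^{-\alpha}$. Minkowski's inequality then yields
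\begin{align*}
\norm{B_\nu}_*+\norm{\partial_\nu B_\nu}_*
&\le C\int_0^\infty(1+t)(\sinh t)^{-\alpha}e^{-\nu t}dt\\
&\le C\int_0^\infty t^{-\alpha}e^{-(\nu+\alpha/2)t}dt\le C\br{\nu}^{\alpha-1},
\end{align*}
which suffices since $m<1$.

Now let $F$ be $A_\nu$ or $\partial_\nu A_\nu$. Lemma \ref{osc} and $\beta<(1-\eta)/2$ give
$$
|F(r)|+|F(r)|^{1-\eta}\le C(1+|r^2-\nu^2|)^{-\beta/2}\le Cw(r),\qquad w(r):=|r^2-\br{\nu}^2|^{-\beta/2}.
$$
Moreover $|F'|\le\pi$, so that
$$
|F(\lambda r)-F(r)|\le(\pi|\lambda-1|r)^\eta\big(|F(\lambda r)|^{1-\eta}+|F(r)|^{1-\eta}\big).
$$
It follows that $\norm{F}_*\le C\big(N(w)+N(r^\eta w)\big)$. For $\tau\in\{0,\eta\}$, the substitution $r=\br{\nu}y$ shows that
$$
N(r^\tau w)^q=\br{\nu}^{(\alpha+\tau-\beta)q}\int_0^\infty\frac{y^{(\alpha+\tau)q}}{|y^2-1|^{\beta q/2}}\,\frac{dy}y .
$$
The integral converges at $0$, $1$ and $\infty$ because $\alpha>0$, $\beta<2/q$ and $\alpha+\eta<\beta$, respectively; see \eqref{beta}. Finally, $\alpha+\tau-\beta\le\alpha-m$.
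\end{proof}

\begin{proposition}\label{halfline}
Let $z\in\Gamma$, $0\le\nu\le\mu$ and $f,g\in C_0^\infty(\R_+)$. Then
\begin{align}
\label{half1}
|\br{(L_\nu-z)^{-1}f,g}|&\le C\norm{f}_p\norm{g}_p,\\
\label{half2}
|\br{(L_\mu-z)^{-1}f-(L_\nu-z)^{-1}f,g}|&\le C(\mu-\nu)\br{\nu}^{1-2s}\norm{f}_p\norm{g}_p.
\end{align}
\end{proposition}

\begin{proof}
By \eqref{Hankel}, $\br{(L_\sigma-z)^{-1}f,g}=I(J_\sigma,J_\sigma)$ for $\sigma\ge0$. Thus \eqref{half1} follows from Lemmas \ref{Cauchy} and \ref{Bessel}. Next,
$$
\partial_\sigma I(J_\sigma,J_\sigma)=I(\partial_\sigma J_\sigma,J_\sigma)+I(J_\sigma,\partial_\sigma J_\sigma).
$$
Differentiation under the integral sign is justified by \eqref{Holder} and Lemma \ref{Bessel}, which provide the integrable majorant $C\norm{f}_p\norm{g}_p\lambda^{1-2\alpha}|\lambda^2-z|^{-1}$. For $\sigma\ge\nu$, the two lemmas bound the right hand side by $C\br{\nu}^{-(2s-1)_+}\norm{f}_p\norm{g}_p$. Since $-(2s-1)_+\le1-2s$, integration over $[\nu,\mu]$ gives \eqref{half2}.
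\end{proof}

\begin{proof}[Proof of Theorem \ref{Sobolev}]
By density and duality, it is enough to test with $f,g\in C_0^\infty(\R^n\setminus\{0\})$. Their coefficients $f_j,g_j$ lie in $C_0^\infty(\R_+)$. As $p\le2$, Minkowski's inequality gives
$$
S_t(f):=\Big(\sum_j\br{\nu_j}^{-2t}\norm{f_j}_p^2\Big)^{1/2}\le\Big\|\Big(\sum_j\br{\nu_j}^{-2t}|f_j|^2\Big)^{1/2}\Big\|_p .
$$
Hence $S_0(f)\le\norm{f}_{L^p_rL^2_\omega}$ by Parseval's identity, and $S_s(f)\le C\norm{f}_{L^p(\R^n)}$ by \eqref{sphere}.

From \eqref{sum}, \eqref{half1} and the Cauchy-Schwarz inequality we get
$$
|\br{(H_0-z)^{-1}f,g}|\le C\sum_j\norm{f_j}_p\norm{g_j}_p\le CS_0(f)S_0(g),
$$
which proves \eqref{mixed}. In the same way, \eqref{sum}, \eqref{half2} and \eqref{shift} give
$$
|\br{(H_0-z)^{-1}f-(-\Delta-z)^{-1}f,g}|\le C\sum_j\br{\nu_j}^{-2s}\norm{f_j}_p\norm{g_j}_p\le CS_s(f)S_s(g),
$$
which proves \eqref{comparison}.
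\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_proof}

We prove \eqref{main1} and \eqref{main2} together. Let $\norm{V}$ be the norm on the right hand side, which we may assume to be finite, and put $\kappa=1/2$ in the case of \eqref{main1}. Since $d(E)\le|E|$, the left hand side of \eqref{main2} is non-decreasing in $\kappa$, so we may assume $\kappa>0$. Replacing $(V,E)$ by $(\lambda^2V(\lambda\,\cdot),\lambda^2E)$ preserves the eigenvalue equation and multiplies both sides by $\lambda^{2\gamma}$. We may thus also assume $E\in\Gamma$.

Let $W=|V|^{1/2}$. Corollary \ref{Lorentz} and H\"older's inequality \eqref{LorentzHolder} give
\begin{equation}\label{BS}
\norm{W(H_0-\overline E)^{-1}Wh}_{L^2}\le K\norm{h}_{L^2},\qquad K=C\,d(E)^{-\frac{(\gamma-\kappa)_+}{n/2+\gamma}}\norm{V},
\end{equation}
for $h$ in the dense subspace $D(W)$ of $L^2$. An eigenfunction $u\in D(\mathcal E)\subset D(W)$ satisfies
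$$
\mathcal E(u,\varphi)-E\br{u,\varphi}=-\int Vu\overline\varphi\,dx,\qquad\varphi\in D(\mathcal E).
$$
With $\varphi=(H_0-\overline E)^{-1}g$, $g\in L^2$, this implies
$$
|\br{u,g}|\le\norm{Wu}_{L^2}\norm{W(H_0-\overline E)^{-1}g}_{L^2}.
$$
Taking $g=u$ shows that $Wu\ne0$. Taking $g=Wh$ and using \eqref{BS} shows that $\norm{Wu}_{L^2}\le K\norm{Wu}_{L^2}$. Therefore $K\ge1$, that is,
$$
d(E)^{(\gamma-\kappa)_+}\le C\norm{V}^{n/2+\gamma}.
$$
This is the assertion for $|E|=1$. \qed

\appendix
\section{Real interpolation and Lorentz spaces}\label{app}

Let $\mathcal A$ be $\C$ or $L^2(\Sph)$, and consider $\mathcal A$-valued functions on a $\sigma$-finite measure space. If $1<a_0,a_1<\infty$, $a_0\ne a_1$, $0<\theta<1$ and $1/a=(1-\theta)/a_0+\theta/a_1$, then
$$
(L^{a_0}(\mathcal A),L^{a_1}(\mathcal A))_{\theta,2}=L^{a,2}(\mathcal A)
$$
with equivalent norms \cite[\S1.18.6]{Tri}. A linear operator between two such couples, with norms $M_0$ and $M_1$ at the endpoints, has norm at most $CM_0^{1-\theta}M_1^\theta$ between the interpolation spaces \cite[Theorem 3.1.2]{BeLo}.

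Since $1/p_\gamma-1/2=1/2-1/p_\gamma'=1/(n+2\gamma)$, H\"older's inequality in Lorentz spaces \cite{ONe} gives
\begin{equation}\label{LorentzHolder}
\norm{Wh}_{L^{p_\gamma,2}}\le C\norm{W}_{L^{n+2\gamma,\infty}}\norm{h}_{L^2},\qquad
\norm{Wv}_{L^2}\le C\norm{W}_{L^{n+2\gamma,\infty}}\norm{v}_{L^{p_\gamma',2}}.
\end{equation}
Applied in the radial variable to $\norm{W(r\,\cdot)}_{L^\infty(\Sph)}$, it gives the same bounds for the spaces $L^{p_\gamma,2}_rL^2_\omega$, $L^{n+2\gamma,\infty}_rL^\infty_\omega$ and $L^{p_\gamma',2}_rL^2_\omega$. In either setting, the norm of $W=|V|^{1/2}$ appearing here is comparable to $\norm{V}^{1/2}$.

\end{document}
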